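\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wX}{\widetilde{X}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ort}{O}

\begin{document}

\title{K\"ahler $3$-manifold groups without geometrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca and Suciu showed that an infinite group cannot be the
fundamental group of both a closed $3$-manifold and a compact
K\"ahler manifold. We give a short proof, based on Hodge theory
and Poincar\'e duality. Geometrization is replaced by an elementary
lemma, which rounds square-summable cochains to finitely supported,
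integral ones.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{}
A \emph{K\"ahler group} is the fundamental group of a compact,
connected K\"ahler manifold. All finite groups are of this kind
\cite{Se}, but infinite K\"ahler groups have little in common with
the groups met in $3$-dimensional topology. They are never
non-trivial free products \cite{Gr}, nor fundamental groups of closed
hyperbolic $3$-manifolds \cite{CT}. Goldman, Donaldson, and Reznikov
asked which groups belong to both classes. After partial results of
Reznikov \cite{Re}, the matter was settled in \cite{DS}.

\begin{theorem}[Dimca--Suciu]
\label{thm:main}
Let $M$ be a closed, connected $3$-manifold, orientable or not.
If $\pi_1(M)$ is a K\"ahler group, then it is finite.
\end{theorem}

As in \cite{DS}, the manifold has no boundary. The product of a torus
and an interval shows that this is necessary; for manifolds with
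boundary, see \cite{K2}.

\subsection{}
The original proof has two cases. For $b_1(M)>0$, it uses resonance
varieties and fibrations over curves. For $b_1(M)=0$, it combines a
theorem of Reznikov \cite{Re} with one of Fujiwara \cite{Fu}: an
infinite $3$-manifold group does not have Kazhdan's property $T$.
Fujiwara's theorem rests on the geometrization of $3$-manifolds,
due to Thurston and Perelman.

Kotschick \cite{K1,K2} simplified the first case by means of the
Albanese map. He treated the second by geometrization and \cite{CT},
and noted that one may instead pass to a finite cover with $b_1>0$,
by Agol's theorem \cite{Ag}. Biswas, Mj, and Seshadri \cite{BMS} gave
a proof through geometrization and cuts in K\"ahler groups; they also
report a proof by Delzant. The arguments of \cite{DS,K1,K2,BMS} are
thus short only if the structure theory of $3$-manifolds is taken
for granted.

Closest in spirit to this note is the work of Bader and Sauer
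\cite{BS2}. For finite covers of a complex with Kazhdan fundamental
group, they obtain integral filling inequalities from a fixed point
theorem in $L^1$ and integer linear programming. We also recall a
preprint of Rudd \cite{Ru}, which deduces from their work that
residually finite Poincar\'e duality groups of dimension $3$ are
neither Kazhdan nor K\"ahler, and which reproves Fujiwara's theorem.
(We quote it from memory, and make no use of it.) That approach needs
residual finiteness, which for $3$-manifold groups comes from
geometrization.

The proof given here does not use geometrization, residual finiteness,
the prime decomposition, or any holomorphic map, and it does not
separate cases according to $b_1$. Its inputs are textbook facts:
the existence of a triangulation, Poincar\'e duality, Hopf's
description of $H_2$ of a group, the K\"ahler identities, and basic
elliptic theory. The new ingredient is Lemma~\ref{lem:round}, which
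we apply to a single infinite cover of $M$, with cyclic fundamental
group. The other steps are versions of known arguments. We prove them
in full, and indicate their sources as we go.

\subsection{}
In \S\ref{sect:hilb} we discuss cohomology with coefficients in
Hilbert spaces, and in \S\ref{sect:round} we prove the Rounding Lemma.
In \S\ref{sect:kahler} we attach to a K\"ahler group $G$ a class in
$H_2(G,\R)$, whose vanishing forces the reduced first cohomology of
every orthogonal representation to vanish. In \S\ref{sect:three} we
show that, for a $3$-manifold group, such a class is always zero, and
that this vanishing of cohomology makes the group finite.
Theorem~\ref{thm:main} is deduced in \S\ref{sect:proof}.

\section{Cohomology with Hilbert space coefficients}
\label{sect:hilb}

\subsection{}
By a \emph{representation} of a group $G$ we mean an orthogonal action
on a real Hilbert space $V$. Unitary representations are included,
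by forgetting the complex structure. A \emph{cocycle} is a map
$b\colon G\to V$ with $b(gh)=b(g)+g\,b(h)$, and a \emph{coboundary} is
a map of the form $g\mapsto v-gv$. We consider the following
condition on $G$.
\begin{equation}
\tag{$*$}\label{eq:star}
\parbox{0.8\textwidth}{For every representation $V$, every cocycle
$G\to V$ is a pointwise limit of coboundaries.}
\end{equation}

\subsection{}
Let $K$ be a finite, connected simplicial complex with $\pi_1(K)=G$.
The space $C^i(K,V)$ of equivariant $V$-valued cochains on the
universal cover is a Hilbert space, the sum of one copy of $V$ for
each $i$-simplex of $K$. The differentials $d$ are given by matrices
over $\Z G$ that do not depend on $V$. Their adjoints $d^*$ form the
chain complex computing $H_*(K,V)$.

\begin{lemma}
\label{lem:gap}
If $G$ satisfies \eqref{eq:star}, then $H^1(K,V)=0$ and $H_1(K,V)=0$,
for every representation $V$.
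\end{lemma}

\begin{proof}
Fix one vertex $x$ in each $G$-orbit of vertices of the universal
cover. For a cocycle $b$, put $F_b(gx)=b(g)$. The map $b\mapsto dF_b$
is continuous, and induces the usual isomorphism
$H^1(G,V)\cong H^1(K,V)$. By \eqref{eq:star}, then, $\im d$ is dense
in $\ker d\subset C^1(K,V)$. Let $\Delta=dd^*+d^*d$, acting on
$C^1(K,V)$. An element of $\ker\Delta$ lies in $\ker d$ and is
orthogonal to $\im d$. Hence $\Delta$ is injective, for every $V$.

Suppose $\Delta$ is not invertible for some $V$. Since $\Delta$ is
self-adjoint, there are unit vectors $c_k$ with $\Delta c_k\to 0$.
Let $V'$ be an ultrapower of $V$: the Hilbert space obtained from
bounded sequences in $V$ by taking the limit of inner products along
a non-principal ultrafilter, and dividing by the null vectors. The
group $G$ acts on $V'$ termwise. As $K$ is finite, the sequence
$(c_k)$ defines a unit vector in $C^1(K,V')$ killed by $\Delta$.
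This contradicts injectivity for $V'$.

Thus $\Delta$ is onto, and so $C^1(K,V)=\im d+\im d^*$. Since
$\im d\subset\ker d$ and $\ker d\perp\im d^*$, we get $\ker d=\im d$.
In the same way, $\ker d^*=\im d^*$.
\end{proof}

\begin{remark}
The vanishing of $H^1$ is the finitely presented case of a theorem
of Shalom \cite{Sh}, anticipated by Mok \cite{Mo} and
Korevaar--Schoen \cite{KS}; it says that \eqref{eq:star} is equivalent
to property $T$. The use of ultrapowers to control the next
differential as well is due to Bader and Sauer \cite{BS1,BS2}.
\end{remark}

\section{The Rounding Lemma}
\label{sect:round}

Here is the key step. Note that an integer-valued cochain is
square-summable precisely when it has finite support.

\begin{lemma}
\label{lem:round}
Let $K$ be a finite, connected simplicial complex such that
$H^1(K,V)=0$ for every representation $V$ of $\pi_1(K)$. Let
$p\colon N\to K$ be a connected cover with infinitely many sheets,
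and let $a$ be a square-summable, real $1$-cochain on $N$. If $da$ is
integer-valued, then $da=da'$ for some finitely supported, integral
$1$-cochain $a'$.
\end{lemma}

\begin{proof}
For each oriented edge $(x,y)$ of $N$, set
$u(x,y)=e^{2\pi i a(x,y)}$. Since $da$ is integral, we have
$u(x,y)u(y,w)=u(x,w)$ on every triangle. So $u$ defines a unitary
local system of rank one on $N$. Its differential $D$ is given on
$0$-cochains by
\[
(D\varphi)(x,y)=u(x,y)\varphi(y)-\varphi(x).
\]
Push this local system down to $K$. That is, place the Hilbert space
$\ell^2(p^{-1}(q),\C)$ over each vertex $q$, and transport along an
edge by following its lifts and multiplying by $u$. The result is
a unitary representation $V$ of $\pi_1(K)$. As $K$ is finite,
$C^*(K,V)$ is the complex of square-summable, complex cochains on
$N$, with differential $D$.

The constant function $1$ is not square-summable, but $D1=u-1$ is,
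because $|u-1|\le 2\pi|a|$. Moreover, $D(D1)=0$. Since $H^1(K,V)=0$,
there is a square-summable function $v$ with $Dv=D1$. Then $s=1-v$
satisfies
\begin{equation}
\label{eq:parallel}
s(x)=u(x,y)\,s(y)\quad\text{for every edge $(x,y)$.}
\end{equation}
Since $N$ is connected, $|s|$ is constant. Since $N$ is infinite and
$v$ tends to $0$ at infinity, this constant is $1$.

Write $s=e^{2\pi i f}$, with $f$ real and $|f|\le 1/2$. Then
$4|f|\le 2\sin(\pi|f|)=|s-1|=|v|$, so $f$ is square-summable, and
therefore so is $a'=a+df$. By \eqref{eq:parallel}, $e^{2\pi i a'}=1$
on every edge. Hence $a'$ is integer-valued, and thus finitely
supported. Clearly, $da'=da$.
\end{proof}

\section{The Lefschetz class of a K\"ahler manifold}
\label{sect:kahler}

\subsection{}
Let $X$ be a closed, connected Riemannian manifold, with universal
cover $\wX$ and fundamental group $G$. Given a representation $V$, a
\emph{$V$-valued form} on $X$ is an equivariant form on $\wX$ with
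values in $V$. Such a form is \emph{harmonic} if it is smooth and
killed by the Laplacian. Integration by parts on $X$ shows that this
happens if and only if it is closed and coclosed. We need a standard
piece of Hodge theory; compare \cite{Mo}.

\begin{lemma}
\label{lem:hodge}
If $G$ does not satisfy \eqref{eq:star}, then $X$ carries a non-zero,
harmonic, $V$-valued $1$-form, for some representation $V$.
\end{lemma}

\begin{proof}
Let $b\colon G\to V$ be a cocycle which is not a limit of
coboundaries. Consider the smooth maps $F\colon\wX\to V$ with
$F(gx)=gF(x)+b(g)$. One such map is $\sum_g\chi(g^{-1}x)\,b(g)$, where
$\chi$ is a smooth, compactly supported function whose translates add
up to $1$. The others differ from it by $V$-valued $0$-forms. The
differentials $dF$ make up an affine space of $V$-valued $1$-forms on
$X$. Let $\alpha$ be the element of least norm in its $L^2$-closure.

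The form $\alpha$ is weakly closed. It is orthogonal to all exact
forms, hence weakly coclosed. Its coordinates $\alpha_j$ in an
orthonormal basis of $V$ are therefore ordinary harmonic forms on
$\wX$. For concentric small balls $U'\Subset U$, they obey the interior
estimates $\|\alpha_j\|^2_{C^m(U')}\le C_m\|\alpha_j\|^2_{L^2(U)}$.
Summing over $j$ shows that $\alpha$ is smooth, and thus harmonic.

Suppose $\alpha=0$, and pick maps $F_k$ as above with
$\|dF_k\|_{L^2(X)}\to 0$. Let $v_k$ be the mean of $F_k$ over a fixed
ball $B\subset\wX$. The mean over $gB$ is then $gv_k+b(g)$. Apply the
Poincar\'e inequality, coordinate by coordinate, on a compact,
connected, smooth domain containing $B\cup gB$. This gives
\[
\|gv_k+b(g)-v_k\|\le C_g\,\|dF_k\|_{L^2(X)}\longrightarrow 0
\]
for each $g\in G$, contrary to the choice of $b$.
\end{proof}

\subsection{}
Now let $(X,\omega)$ be K\"ahler, of complex dimension $n\ge 1$. Its
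\emph{Lefschetz class} is the image $\kappa\in H_2(G,\R)$ of the class
$[\omega]^{n-1}\cap[X]\in H_2(X,\R)$. We use Hopf's exact sequence
\cite[Ch.~II, \S5]{Br}, valid for any connected CW-complex $Y$:
\begin{equation}
\label{eq:hopf}
\pi_2(Y)\otimes\R\longrightarrow H_2(Y,\R)\longrightarrow
H_2(\pi_1(Y),\R)\longrightarrow 0.
\end{equation}

Call a class $\lambda\in H_2(G,\R)$ \emph{non-degenerate} if, for
every non-zero $x\in H^1(G,\R)$, there is a $y\in H^1(G,\R)$ with
$\langle x\cup y,\lambda\rangle\ne 0$. When $b_1(G)=0$, every class is
non-degenerate.

\begin{prop}
\label{prop:kahler}
Let $X$ be a compact K\"ahler manifold, with fundamental group $G$ and
Lefschetz class $\kappa$.
\begin{enumerate}
\item\label{k1} The class $\kappa$ is non-degenerate.
\item\label{k2} If $\kappa=0$, then $G$ satisfies \eqref{eq:star}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J$ act on $1$-forms by $J\,dx_j=dy_j$ and $J\,dy_j=-dx_j$, in
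holomorphic coordinates $x_j+iy_j$. By the K\"ahler identities, the
Laplacian commutes with $J$; see \cite[Ch.~0, \S7]{GH}. This is a
local statement, so it also holds for $V$-valued forms.

Let $\alpha\ne 0$ be a harmonic, $V$-valued $1$-form. Then $J\alpha$
is harmonic, hence closed. Pairing coefficients by the inner product
of $V$, we obtain a closed, real $2$-form
$\eta=\langle\alpha\wedge J\alpha\rangle$ on $X$. A pointwise
computation in a unitary frame gives
\begin{equation}
\label{eq:positive}
\int_X\eta\wedge\omega^{n-1}=(n-1)!\,\|\alpha\|_{L^2(X)}^2>0 .
\end{equation}

For \eqref{k1}, take $V=\R$, let $\alpha$ be the harmonic
representative of $x\in H^1(G,\R)=H^1(X,\R)$, and let $y=[J\alpha]$.
The integral in \eqref{eq:positive} is then
$\langle x\cup y,\kappa\rangle$.

For \eqref{k2}, suppose \eqref{eq:star} fails, and take $\alpha$ from
Lemma~\ref{lem:hodge}. On $\wX$ we may write $\alpha=dF$, and so
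$\eta=d\langle F,J\alpha\rangle$ there. Maps $S^2\to X$ lift to $\wX$,
so $\eta$ integrates to zero on all of them. By \eqref{eq:positive},
the class $[\omega]^{n-1}\cap[X]$ is not a linear combination of
spherical classes. By \eqref{eq:hopf}, $\kappa\ne 0$.
\end{proof}

\begin{remark}
Part \eqref{k1} is the Hard Lefschetz theorem in degree one, applied
to groups as in Johnson--Rees \cite{JR}. Part \eqref{k2} is
essentially the argument of Reznikov \cite[\S7]{Re}, who takes the
harmonic form from \cite{KS}.
\end{remark}

\section{Poincar\'e duality on a $3$-manifold}
\label{sect:three}

\begin{prop}
\label{prop:three}
Let $M$ be a closed, connected, oriented $3$-manifold, and let
$G=\pi_1(M)$.
\begin{enumerate}
\item\label{m1} Every non-degenerate class in $H_2(G,\R)$ is zero.
\item\label{m2} If $G$ satisfies \eqref{eq:star}, then $G$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
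For \eqref{m1}, let $\lambda\in H_2(G,\R)$ be non-degenerate. By
\eqref{eq:hopf} and Poincar\'e duality, $\lambda$ is the image of
$x\cap[M]$, for some $x\in H^1(M,\R)=H^1(G,\R)$. Since $x\cup x=0$,
we have
\[
\langle x\cup y,\lambda\rangle=\pm\langle x\cup x\cup y,[M]\rangle=0
\]
for all $y$. Non-degeneracy forces $x=0$, and so $\lambda=0$.

For \eqref{m2}, triangulate $M$. By Lemma~\ref{lem:gap} and Poincar\'e
duality with local coefficients, every representation $V$ satisfies
\begin{equation}
\label{eq:acyclic}
H^1(M,V)=0\quad\text{and}\quad H^2(M,V)\cong H_1(M,V)=0 .
\end{equation}
Suppose $G$ is infinite. Choose a non-trivial cyclic subgroup
$\Gamma\subset G$, finite or infinite, and let $N\to M$ be the
corresponding cover. For $V=\ell^2(G/\Gamma,\R)$, the complex
$C^*(M,V)$ consists of the square-summable, real cochains on $N$. If
the cover were finite, we would have $\Gamma\cong\Z$ and
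$H^1(M,V)=H^1(N,\R)=\R$, against \eqref{eq:acyclic}. So the cover is
infinite.

Let $z$ be a finitely supported, integral $2$-cocycle on $N$. By
\eqref{eq:acyclic}, $z=da$ for some square-summable, real cochain $a$.
By Lemma~\ref{lem:round}, $z=da'$ for some finitely supported,
integral cochain $a'$. This shows that $H^2_c(N,\Z)=0$. But Poincar\'e
duality on the oriented $3$-manifold $N$ gives
\[
H^2_c(N,\Z)\cong H_1(N,\Z)\cong\Gamma\ne 0,
\]
a contradiction.
\end{proof}

\begin{remark}
Part \eqref{m1} compresses the cup-product obstruction of \cite{DS}
and \cite{K1}. Since property $T$ implies \eqref{eq:star}, part
\eqref{m2} recovers Fujiwara's theorem \cite{Fu} for closed,
orientable $3$-manifolds, with no appeal to geometrization.
\end{remark}

\section{Finiteness of K\"ahler $3$-manifold groups}
\label{sect:proof}

We now prove Theorem~\ref{thm:main}. Let $G=\pi_1(M)=\pi_1(X)$, with
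$M$ a closed $3$-manifold and $X$ a compact K\"ahler manifold, which
we may take to have positive dimension.

\smallskip
\emph{Step 1.} If $M$ is not orientable, replace $M$ by its
orientation cover, and $X$ by the corresponding double cover, which is
again K\"ahler. This does not affect the finiteness of $G$.

\smallskip
\emph{Step 2.} The Lefschetz class $\kappa$ of $X$ is non-degenerate,
by Proposition~\ref{prop:kahler}\eqref{k1}. Hence $\kappa=0$, by
Proposition~\ref{prop:three}\eqref{m1}.

\smallskip
\emph{Step 3.} It follows from Proposition~\ref{prop:kahler}\eqref{k2}
that $G$ satisfies \eqref{eq:star}. Hence $G$ is finite, by
Proposition~\ref{prop:three}\eqref{m2}. \qed

\begin{remark}
It is observed in \cite{DS} that the finite group $G$ then embeds in
$\Ort(4)$. This addendum is Perelman's theorem on $3$-manifolds with
finite fundamental group. It does not involve the K\"ahler hypothesis,
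and we do not reprove it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} I.~Agol, \emph{The virtual Haken conjecture}, with an
appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math.
\textbf{18} (2013), 1045--1087.

\bibitem{BS1} U.~Bader, R.~Sauer, \emph{Higher Kazhdan property and
unitary cohomology of arithmetic groups}, arXiv:2308.06517.

\bibitem{BS2} U.~Bader, R.~Sauer, \emph{Uniform waist inequalities in
codimension two for manifolds with Kazhdan fundamental group},
arXiv:2407.19783.

\bibitem{BMS} I.~Biswas, M.~Mj, H.~Seshadri, \emph{Three manifold
groups, K\"ahler groups and complex surfaces}, arXiv:1101.1162.

\bibitem{Br} K.~S.~Brown, \emph{Cohomology of groups}, Grad. Texts in
Math., vol.~87, Springer, 1982.

\bibitem{CT} J.~Carlson, D.~Toledo, \emph{Harmonic mappings of K\"ahler
manifolds to locally symmetric spaces}, Publ. Math. IH\'ES
\textbf{69} (1989), 173--201.

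\bibitem{DS} A.~Dimca, A.~Suciu, \emph{Which $3$-manifold groups are
K\"ahler groups?}, J. Eur. Math. Soc. \textbf{11} (2009), 521--528.

\bibitem{Fu} K.~Fujiwara, \emph{$3$-manifold groups and property $T$ of
Kazhdan}, Proc. Japan Acad. Ser.~A \textbf{75} (1999), 103--104.

\bibitem{GH} P.~Griffiths, J.~Harris, \emph{Principles of algebraic
geometry}, Wiley, 1978.

\bibitem{Gr} M.~Gromov, \emph{Sur le groupe fondamental d'une
vari\'et\'e k\"ahl\'erienne}, C. R. Acad. Sci. Paris S\'er.~I
\textbf{308} (1989), 67--70.

\bibitem{JR} F.~E.~A.~Johnson, E.~Rees, \emph{On the fundamental group
of a complex algebraic manifold}, Bull. London Math. Soc.
\textbf{19} (1987), 463--466.

\bibitem{KS} N.~Korevaar, R.~Schoen, \emph{Global existence theorems
for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom.
\textbf{5} (1997), 333--387.

\bibitem{K1} D.~Kotschick, \emph{Three-manifolds and K\"ahler groups},
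Ann. Inst. Fourier \textbf{62} (2012), 1081--1090.

\bibitem{K2} D.~Kotschick, \emph{K\"ahlerian three-manifold groups},
arXiv:1301.1311.

\bibitem{Mo} N.~Mok, \emph{Harmonic forms with values in locally
constant Hilbert bundles}, J. Fourier Anal. Appl., Special Issue
(1995), 433--453.

\bibitem{Re} A.~Reznikov, \emph{Structure of K\"ahler groups, I: second
cohomology}, arXiv:math/9903023.

\bibitem{Ru} C.~G.~Rudd, \emph{Property (T) and Poincar\'e duality in
dimension three}, preprint (cited from memory; details not verified).

\bibitem{Se} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es
alg\'ebriques en caract\'eristique $p$}, Symposium internacional de
topolog\'{\i}a algebraica, Mexico City, 1958, 24--53.

\bibitem{Sh} Y.~Shalom, \emph{Rigidity of commensurators and
irreducible lattices}, Invent. Math. \textbf{141} (2000), 1--54.

\end{thebibliography}

\end{document}
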